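\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\title{AVOIDABLE WORDS AND LOGARITHMIC ALPHABETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}ABSTRACT\end{center}
\noindent Every avoidable pattern in $n$ letters can be avoided over $\log_2 n+\log_2\log_2 n+O(1)$ letters, and this is optimal up to the additive constant. For $n\ge 30$, avoiding all these patterns at once takes exactly $n+1$ letters.

\bigskip

A \emph{value} of a word $u$ is its image under a morphism sending letters to nonempty words. A word \emph{avoids} $u$ if none of its (contiguous) subwords is a value of $u$. If no infinite word over a finite alphabet avoids $u$, then $u$ is \emph{blocking} [1]. For a non-blocking word $u$, that is, an avoidable pattern, let $m(u)$ be the least size of an alphabet over which some infinite word avoids $u$. The problem of finding $m(u)$ goes back to [2].

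Write $\alpha(u)$ for the number of distinct letters of $u$. Consider the non-blocking words with $\alpha(u)\le n$. Let $M(n)$ be the largest value of $m(u)$ among them, and let $\mu(n)$ be the least size of an alphabet over which a single infinite word avoids them all. Logarithms are to base $2$.

In [3] a bound on $m(u)$ linear in $\alpha(u)$ was proved, and a word with $m(u)=4$ was found. Melnichuk [4] obtained $M(n)\le\mu(n)\le 2n+4$; see also McNulty [5]. In [6] it is shown that $m(u)\le3$ if no letter occurs in $u$ exactly once. Clark [7] found a word with $m(u)=5$. Recently Ochem [8] proved that $m(u)$ is unbounded, and his examples give $M(n)\ge\log\log n-O(1)$.

Our purpose is to improve both the upper and the lower estimate, so that they meet.

\head{THEOREM 1} \emph{Let $n\ge2$, and let $u$ be a non-blocking word in which at most $n$ distinct letters occur more than once. Then}
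\[ m(u)\le\log n+\log\log n+10 .\]

\head{THEOREM 2} \emph{For every sufficiently large $n$ there is a non-blocking word $u$ with $\alpha(u)\le n$ and}
\[ m(u)>\log n+\log\log n-9 .\]

Thus $M(n)=\log n+\log\log n+O(1)$. The avoiding word in Theorem 1 depends on $u$. When it is not allowed to, the answer is linear.

\head{THEOREM 3} \emph{If $n\ge30$, then $\mu(n)=n+1$.}

\medskip
We begin with the tools common to the three proofs. Positions in infinite words are numbered from $1$, and $\nu(i)$ is the exponent of $2$ in $i$. An infinite word is \emph{recurrent} if each of its subwords occurs infinitely often. Let $Z_1=\xi_1$ and $Z_{t+1}=Z_t\xi_{t+1}Z_t$. The limit $Z$ of these words has $i$-th letter $\xi_{1+\nu(i)}$. It is recurrent, and for every $t$ it is fixed by the morphism $\xi_i\mapsto Z_t\xi_{t+i}$. We use Zimin's theorem [1]: \emph{a word is blocking if and only if one of its values is a subword of $Z$.} It is convenient to work with Cassaigne's formulas [9].

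\head{DEFINITION 1} A \emph{formula} $\Phi$ is a finite set of nonempty words, called \emph{fragments}. Their letters are called \emph{variables}. An \emph{occurrence} of $\Phi$ in a word $w$ is a nonerasing morphism $\varphi$ that takes every fragment to a subword of $w$. A formula is \emph{blocking} if it occurs in $Z$. In particular, the empty formula is blocking.

\medskip
Cut a word $u$ at the letters that occur in it only once, and discard these letters. The nonempty pieces form a formula $\Phi(u)$. If $w$ contains a value of $u$, then $\Phi(u)$ occurs in $w$. For recurrent $w$ the converse holds, because the images of the pieces can be found in the required order and arbitrarily far apart. Hence $u$ is blocking if and only if $\Phi(u)$ is.

\head{DEFINITION 2} A \emph{layout} of $\Phi$ assigns a positive integer length $\ell_x$ to each variable $x$ and a starting position to each fragment. The successive variables of a fragment then occupy successive intervals of integers. Those occupied by $x$ are the \emph{$x$-intervals}. Intervals are \emph{congruent} modulo $N$ if their left ends are.

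\medskip
An occurrence in $w$ gives a layout once a place in $w$ is chosen for the image of each fragment. We always regard this choice as part of the occurrence. Conversely, a layout gives an occurrence in any word that, for each $x$, reads the same on all $x$-intervals.

The first lemma is a form of the deletion technique of [1, 2]. Whenever variables are deleted from a formula, fragments that become empty are discarded.

\head{LEMMA 1} \emph{Let $W$ be a word without the letter $*$, and let $\psi$ be a nonerasing morphism such that $\psi(W)$ is a subword of $Z$. Let $\varphi$ be an occurrence of $\Phi$ in $W{*}W{*}\cdots$. Delete from $\Phi$ the variables whose images do not contain $*$, and suppose that the resulting formula $\Phi'$ is blocking. Then $\Phi$ has an occurrence $g$ in $Z$ with $g(x)=\psi(\varphi(x))$ for every deleted variable $x$.}

\head{PROOF} Write $Z_t=U\psi(W)V$ for a suitable $t$, and let $g'$ be an occurrence of $\Phi'$ in $Z$. Define $g$ on the deleted variables as stated. For any other variable $x$, let $S$ be the part of $\varphi(x)$ before its first star and $S'$ the part after its last star. If $g'(x)=\xi_{i_1}\cdots\xi_{i_p}$, put
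\[ g(x)=\psi(S)V\;\xi_{t+i_1}Z_t\xi_{t+i_2}\cdots Z_t\xi_{t+i_p}\;U\psi(S').\]
Let $f$ be a fragment. If $\varphi(f)$ has no star, then $g(f)$ is a subword of $\psi(W)$. Otherwise let $f'$ be what remains of $f$, and write $g'(f')=\xi_{j_1}\cdots\xi_{j_q}$. In $\varphi(f)$, the last star of one surviving variable is separated from the first star of the next by $W$. At the corresponding place $g(f)$ has $U\psi(W)V=Z_t$. The first star of $\varphi(f)$ is preceded by a suffix of $W$, and the last is followed by a prefix of $W$. These give a suffix and a prefix of $Z_t$. So $g(f)$ is a subword of $Z_t\xi_{t+j_1}Z_t\cdots\xi_{t+j_q}Z_t$, which is a subword of $Z$. $\square$

\head{DEFINITION 3} Suppose that in a layout the intervals of each variable are congruent modulo $N$, and let $R$ be a residue class modulo $N$. Delete the variables whose intervals miss $R$, intersect the other intervals with $R$, and number the elements of $R$ consecutively. The resulting formula, with this layout, is the \emph{restriction} to $R$.

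\head{REMARK 1} \emph{If a restriction is blocking, then so is the original formula.} Indeed, the layout gives an occurrence in the periodic word whose period consists of $N$ distinct letters, with $*$ on $R$. A word with distinct letters has a value in $Z$, so Lemma 1 applies.

\head{LEMMA 2} \emph{Suppose that in a layout of $\Phi$ the $x$-intervals are congruent modulo $N_x$ for each variable $x$, and that of any two of the numbers $N_x$ one divides the other. If $\sum_x\ell_x/N_x<1$, then $\Phi$ is blocking.}

\head{PROOF} We use induction on the number of variables, starting from the empty formula. Let $N=\min N_x$. For a class $R$ modulo $N$, let $\ell_x(R)$ be the number of its elements in an $x$-interval. In the restriction to $R$, the $x$-intervals have length $\ell_x(R)$ and are congruent modulo $N_x/N$. The mean of
\[ \sum_x \frac{\ell_x(R)}{N_x/N} \]
over the $N$ classes is $\sum_x\ell_x/N_x$. So this sum is less than $1$ for some $R$. A variable with $N_x=N$ then has $\ell_x(R)=0$ and is deleted. The restriction is blocking by induction, and Remark 1 finishes the proof. $\square$

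\head{DEFINITION 4} For a power of two $K\ge2$, let $y^K=y_1y_2\cdots$, where
\[ y_i=\bigl(i\bmod K,\ \ i2^{-\nu(i)}\bmod 4K\bigr).\]
The letter $y_i$ is determined by $\min(\nu(i),\log K)$ and by its second coordinate, which is odd. So $y^K$ has at most $2K(\log K+1)$ distinct letters.

\medskip
Part (b) of the next lemma is a bound of the kind found in [3]. We include it because we need it for formulas.

\head{LEMMA 3} \emph{(a) If two equal subwords of $y^K$ of length $\ell\ge1$ start at distance $d>0$, then $2^{\nu(d)}\ge K\ell$.}

\emph{(b) A formula with fewer than $K$ variables that occurs in $y^K$ is blocking.}

\head{PROOF} (a) The first coordinates give $2^{\nu(d)}=K2^e$ with $e\ge0$. Suppose $\ell>2^e$, and put $t=\max(e-1,0)$. Then $\ell\ge2^{t+1}$, so the first subword has a position $i$ with $\nu(i)=t$. As $t<\nu(d)$, also $\nu(i+d)=t$. The odd parts of $i$ and $i+d$ differ by $d/2^t$, which is not divisible by $4K$. Hence $y_i\ne y_{i+d}$, a contradiction.

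(b) Apply Lemma 2, taking for $N_x$ the least power of two that is at least $K\ell_x$. $\square$

\head{PROOF OF THEOREM 1} Put $r=\lfloor\log(n\log n)\rfloor+8$. Then
\begin{equation}\label{r} 2^r\ge14(n+2)r. \end{equation}
For $n=2,3$ this reads $512\ge504$ and $1024\ge700$. For $n\ge4$ we have $r\le6\log n$, so $14(n+2)r\le126\,n\log n<2^r$. The theorem therefore follows by applying the next statement to $\Phi(u)$.

\head{PROPOSITION} \emph{Let $\Phi$ be a non-blocking formula with at most $n$ variables, and let $r$ be a positive integer satisfying \eqref{r}. Then there is an infinite word on $r+2$ letters in which $\Phi$ does not occur.}

\head{PROOF} As in [4], we build the word from blocks of equal length and look for a position at which the variables recognize a block. Our blocks are Zimin words carrying information at the odd positions, as does the explicit word in [8, Section 4]. Here the information is random, and is chosen after $\Phi$ is given.

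Put $P=2^r$ and $s=4r$. Let $K$ be the power of two with $n<K\le2n$. Call the letters of $y^K$ \emph{labels}. There are at most $4nr<P$ of them. For each label $a$, form a \emph{block} $D_a$ of length $P$ from $Z_r\xi_{r+1}$ by replacing every $\xi_1$ by a \emph{bit}, $0$ or $1$. The bits will be chosen in Lemma 4. Set
\[ w=D_{y_1}D_{y_2}D_{y_3}\cdots .\]
This word is over the $r+2$ letters $0,1,\xi_2,\dots,\xi_{r+1}$, and its bits stand at the odd positions.

\head{DEFINITION 5} Given an occurrence of $\Phi$ in $w$, call a variable \emph{long} if its image contains at least $s$ bits, and \emph{short} otherwise. A fragment is \emph{anchored} if it contains a long variable, and \emph{loose} otherwise.

\head{LEMMA 4} \emph{The bits can be chosen so that the following hold.}

\emph{(a) The values of any $s$ successive bits of a block determine the label of the block and their place in it.}

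\emph{(b) For every occurrence of $\Phi$ in $w$, the intervals occupied by short variables in anchored fragments meet fewer than $P/2-2s$ odd residue classes modulo $P$.}

\emph{(c) For every occurrence of $\Phi$ in $w$, the image of every loose fragment is shorter than $P$.}

\head{PROOF} Choose all bits of the blocks $D_a$ independently and uniformly. There are at most $P^2/2$ places for $s$ successive bits. Two different places, overlapping or not, carry the same string with probability $2^{-s}=P^{-4}$. So (a) fails with probability less than $1/8$.

If (a) holds, then in every occurrence
\begin{equation}\label{long} \text{the intervals of each long variable are congruent modulo }P. \end{equation}
Indeed, its image either contains $\xi_{r+1}$, which stands only at multiples of $P$, or lies inside a block and is located there by (a).

We now bound the probability that some occurrence satisfies \eqref{long} and violates (b). The \emph{shadow} of a variable is its image with every letter other than a bit replaced by $\diamond$. Bits and $\diamond$ alternate, so a short variable has fewer than $4\cdot2^s=4P^4$ possible shadows.

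A \emph{run} is a maximal nonempty stretch of short variables in an anchored fragment. Every run is next to a long variable. For each long $x$, select among the runs immediately following $x$ one with the longest image, if there is any such run. Do the same for the runs immediately preceding $x$. Break ties by a fixed ordering of the places in $\Phi$. Since $\Phi$ is fixed, the selection depends only on the set of short variables and their shadows. By \eqref{long}, all runs following $x$ start at the same residue modulo $P$, and all runs preceding $x$ end at the same residue. So the selected runs meet every residue class that is met by any run.

The \emph{address} of a run consists of its starting position modulo $P$, the label of the block in which it starts, and the label of the next block. The \emph{record} of the occurrence lists the shadow of each short variable and, for each long variable, the addresses of its at most two selected runs. All records belong to a set that does not depend on the random bits and has at most
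\[ (4P^4+P^6)^n\le 2^{(6r+1)n} \]
elements.

A record determines the set of odd residues met by the runs. For each of these residues it also specifies a label $a$ and the value of the bit of $D_a$ at that residue: look at the first $P$ positions of a selected run that meets the residue. Bits at different residues are independent. So a fixed record with at least $P/2-2s$ odd residues is realized with probability at most $2^{-P/2+2s}$. By \eqref{r}, $P/2\ge7nr+14r$. The probability in question is therefore at most
\[ 2^{(6r+1)n-P/2+8r}\le2^{-6r}.\]

For (c), record the set of short variables, their shadows, and the address of the first loose fragment whose image has length at least $P$. The shadows determine which fragment this is. Such a record prescribes $P/2$ different bits. So (c) fails with probability at most $2^{(6r+1)n}P^32^{-P/2}\le2^{-11r}$. The three probabilities have sum less than $1$, which proves Lemma 4. $\square$

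\medskip
Fix such bits, and suppose that $\varphi$ is an occurrence of $\Phi$ in $w$. By (b) there is an odd $\rho\in[1,P]$, not among the first $s$ or the last $s$ odd numbers of this interval, whose class is not met by any short variable in an anchored fragment. Call the positions congruent to $\rho$ modulo $P$ \emph{marked}.

Let $\pi$ replace both bits by $\xi_1$ and fix the other letters. Then $\pi(w)$ is periodic with period $Z_r\xi_{r+1}$, and each of its subwords shorter than $P$ is a subword of $Z_{r+1}$. In particular, this is true of the word $W$ that lies between successive marked positions of $\pi(w)$.

Let $\Phi_0$ consist of the anchored fragments, and write $*$ at the marked positions of $\pi(w)$. By \eqref{long} and the choice of $\rho$, the layout of $\Phi_0$ gives an occurrence in the resulting word, which is a suffix of $W{*}W{*}\cdots$. Let $\Phi_0'$ be obtained from $\Phi_0$ by deleting the variables that cover no marked position.

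Let $x$ be a variable of $\Phi_0'$. It is long, so any marked position in an $x$-interval belongs to a string of $s$ successive bits within that interval. By the choice of $\rho$ this string lies in one block, and by (a) it determines the label of that block. Thus the sequence of labels at the marked positions is the same for all $x$-intervals. These sequences define an occurrence of $\Phi_0'$ in $y^K$. By Lemma 3(b), $\Phi_0'$ is blocking.

Lemma 1, with $\psi$ the identity, now gives an occurrence $g$ of $\Phi_0$ in $Z$ such that $g(x)=\pi(\varphi(x))$ for every short variable $x$ of $\Phi_0$. Use the same rule for the remaining short variables of $\Phi$. By (c), $g$ takes each loose fragment to a subword of $\pi(w)$ shorter than $P$, hence to a subword of $Z$. So $\Phi$ is blocking, a contradiction. This proves the proposition and Theorem 1. $\square$

\head{REMARK 2} For large $n$, condition \eqref{r} holds with $r=\lfloor\log(n\log n)\rfloor+5$, so the constant $10$ may then be replaced by $7$. For $n=1000$ it holds with $r=18$. Thus $M(1000)\le20$, where [4] gives $2004$.

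\head{PROOF OF THEOREM 2} We build on Ochem's construction [8]. The fragments $XTX$ and $EGEHE$, the argument that equalizes lengths, and the idea of cutting a good word into repeated pieces are taken from there. His formula asks for a fixed number of pieces, and its index is doubly logarithmic. The two new ingredients are a formula that accepts any number of pieces up to a bound, and the estimate in Lemma 6.

\head{DEFINITION 6} For $N\ge1$, let $\mathcal E$ consist of the following words, in which different symbols denote different variables:
\begin{align*}
&A_iX_{2i-1}X_{2i}C_i &&(1\le i\le N),\\
&A_{i+1}Y_iC_i &&(1\le i<N),\\
&A_1L_jT_jR_jC_N &&(1\le j\le2N).
\end{align*}
With two more variables $G,H$, put
\[ \Phi_N=\{EGEHE: E\in\mathcal E\}\cup\{X_jT_jX_j:1\le j\le2N\}.\]
This formula has $11N+1$ variables and $6N-1$ fragments. Join the fragments into one word $u_N$, putting a new letter at each junction. Then $\alpha(u_N)=17N-1$ and $\Phi(u_N)=\Phi_N$.

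\head{LEMMA 5} \emph{The word $u_N$ is non-blocking.}

\head{PROOF} Take a power of two $K\ge2N+1$, and suppose that $\Phi_N$ occurs in $y^K$. In this proof $|V|$ denotes the length of the image of $V$. Let $S=\max_{E\in\mathcal E}|E|$. Lemma 3(a), applied to $EGE$ and $EHE$ with $|E|=S$, gives $|G|,|H|\ge(K-1)S\ge S$.

Let $Q$ be the least power of two that is at least $KS$. By Lemma 3(a) again, the $G$-intervals are congruent modulo $Q$, and so are the $H$-intervals. The subwords $GEH$ show that all the numbers $|E|$ are congruent modulo $Q$. They lie in $[1,S]$, so they are equal.

Comparing the first two kinds of words in $\mathcal E$ gives
\[ |A_{i+1}|<|A_i|+|X_{2i-1}|+|X_{2i}|\qquad(1\le i<N).\]
Comparing the third kind with $A_NX_{2N-1}X_{2N}C_N$ then gives, for all $j$,
\[ |T_j|<|A_N|-|A_1|+|X_{2N-1}|+|X_{2N}|\le\sum_{i=1}^{2N}|X_i|.\]
Choose $j$ with $|X_j|$ largest. The two copies of $X_j$ in $X_jT_jX_j$ start at distance less than $(2N+1)|X_j|\le K|X_j|$, contrary to Lemma 3(a). So $y^K$ avoids $u_N$. $\square$

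\head{LEMMA 6} \emph{If $k$ is sufficiently large, every infinite word on $k$ letters has a subword $B=B_1\cdots B_p$ with $2\le p\le25\cdot2^k/k$, such that each $B_i$ is nonempty and $B$ has a subword $B_iTB_i$ with $T$ nonempty.}

\head{PROOF} As in [8], call a nonempty word \emph{good} if each of its letters has two non-adjacent occurrences in it. Call a word \emph{sparse} if it has no good subword. A nonempty sparse word has the form
\begin{equation}\label{split} S'aS''\quad\text{or}\quad S'aaS'', \end{equation}
where $S',S''$ are sparse, possibly empty, and do not contain the letter $a$. By induction, a sparse word on $j$ letters has length at most $2^{j+1}-2$. Also, the number $\sigma_j$ of sparse words over a fixed alphabet of $j$ letters satisfies $\sigma_0=1$ and $\sigma_j\le(2j+1)\sigma_{j-1}^2$. Since $(2j+1)(j+2)\le4(j+1)^2$, induction gives
\[ \sigma_j\le\frac{8^{2^j}}{4(j+2)}.\]

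The infinite word has a good subword, since sparse words on $k$ letters have bounded length. Let $B$ be a shortest one. Removing its last letter leaves a sparse word. Choose $t$ with $k/8<2^t\le k/4$. Split this sparse word by \eqref{split}, then split each nonempty part, and so on for $k-t$ rounds. We obtain at most $2^{k-t}$ parts, each sparse and with at most $t$ distinct letters. Successive parts are separated by one or two letters. Fewer than $2\cdot2^{k-t}$ positions of $B$ lie outside the parts.

Keep as one piece each nonempty part that is equal to another part, and cut the rest of $B$ into single letters. Every piece has two copies in $B$ with a nonempty gap; for single letters this holds because $B$ is good. In particular, there are at least two pieces. The parts that were cut are pairwise different, so their number is at most $k^t\sigma_t\le k^{\log k}2^{3k/4}$. Each is shorter than $k$. Hence, for large $k$,
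\[ p\le3\cdot2^{k-t}+k^{1+\log k}2^{3k/4}\le25\cdot2^k/k. \qquad\square\]

Now let $n$ be large, and put
\[ k=\lfloor\log(n\log n)\rfloor-9,\qquad N=\lfloor25\cdot2^k/k\rfloor .\]
Then $\alpha(u_N)<17N\le425\,n\log n/(512k)\le n$. We claim that $m(u_N)>k$.

Otherwise the infinite words on $k$ letters avoiding $u_N$ form a nonempty compact shift-invariant set. A minimal closed invariant subset of it consists of recurrent words. Take such a word $w$ and a subword $B=B_1\cdots B_p$ as in Lemma 6, so that $p\le N$. By recurrence, $F=aBb$ is a subword of $w$ for some letters $a,b$. For $1\le i\le N$ put $i'=\min(i,p-1)$ and substitute
\begin{gather*}
A_i\mapsto aB_1\cdots B_{i'-1},\qquad C_i\mapsto B_{i'+2}\cdots B_pb,\\
X_{2i-1}\mapsto B_{i'},\qquad X_{2i}\mapsto B_{i'+1}.
\end{gather*}
In particular, $A_1\mapsto a$ and $C_N\mapsto b$. Send $Y_i$ to $B_{i+1}$ if $i<p-1$, and to $B_{p-1}B_p$ otherwise. Send $T_j$ to a nonempty gap between two copies of the image of $X_j$ in $B$. Send $L_j$ and $R_j$ to the parts of $B$ before and after this gap; both are nonempty.

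Every $E\in\mathcal E$ now has image $F$, and every $X_jT_jX_j$ is sent to a subword of $B$. Three copies of $F$ in $w$ with nonempty gaps supply images for $G$ and $H$. So $\Phi_N$ occurs in the recurrent word $w$, which therefore contains a value of $u_N$. This contradiction gives
\[ m(u_N)\ge k+1>\log n+\log\log n-9,\]
and proves Theorem 2. $\square$

\head{REMARK 3} The word $u_N$ has length $O(N)$. So the maximum of $m(u)$ over non-blocking words of \emph{length} at most $n$ is also $\log n+\log\log n+O(1)$.

\head{PROOF OF THEOREM 3} The lower bound is a classical observation. Every nonempty subword of $Z$ has a letter that occurs in it just once. Hence so does every nonempty subword of a blocking word, and by induction a blocking word on $n$ letters is shorter than $2^n$. Thus every word of length $2^n$ on $n$ letters is non-blocking. It is a value of itself, so $\mu(n)>n$.

For the upper bound, write $n=2t+c$ with $c\in\{2,3\}$, so that $t\ge14$. Put
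\[ \delta=6/\gcd(t,6),\qquad a=t-\delta,\qquad b=t+\delta.\]
Each of the primes $2,3$ divides exactly one of $t,\delta$. So $a$ and $b$ are prime to $6$. As $b-a$ divides $12$, the numbers $a,b,c$ are pairwise coprime. We have $a+b+c=n$, $a\ge8$, $b\ge15$, and
\begin{equation}\label{ab} ab=t^2-\delta^2>12t+12\ge6(n-1). \end{equation}
For the strict inequality, use $\delta=3$ when $t=14$, $\delta=2$ when $t=15$, and $\delta\le6$ when $t\ge16$.

\head{DEFINITION 7} Let
\[ w=e_1f_1g_1\,e_2f_2g_2\,e_3f_3g_3\cdots, \]
where the three \emph{tracks} $(e_j)$, $(f_j)$, $(g_j)$ use disjoint alphabets. The letter $e_j$ records $j\bmod a$, and $f_j$ records $j\bmod b$. If $c\nmid j$, then $g_j$ records $j\bmod c$. These $n-1$ letters are called \emph{plain}. There are two further letters, the \emph{bits}, and $g_{cj}$ is the bit $\nu(j)\bmod2$. The \emph{moduli} of the tracks are $a,b,c$. For a plain letter $z$, let $p_z$ be the modulus of its track.

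\medskip
The word $w$ has $n+1$ distinct letters. Let $\varphi$ be an occurrence in $w$ of a formula $\Phi$ with at most $n$ variables. It suffices to prove that $\Phi$ is blocking.

Each letter of $w$ determines its track, and it determines its index modulo the modulus of that track. So we may restrict the layout to one track, and then to one residue class within that track. For a plain letter $z$, let $\Phi_z$ be the restriction obtained in this way to the positions of $z$. Let $\Phi_*$ be the restriction to the positions of the bits. By Remark 1, applied twice, it is enough to show that one of these formulas is blocking.

We need a property of the sequence of bits; compare [8, Lemma 3], where it is also combined with an odd period. If this sequence has equal subwords of length $\ell$ at distance $d>0$, then
\begin{equation}\label{pd} \ell+1\le3\cdot2^{\nu(d)}. \end{equation}
Indeed, put $v=\nu(d)$. If one of $j,j+d$ has valuation $v+1$, then the other has valuation $v$, and the two bits differ. Such $j$ form two classes modulo $4\cdot2^v$ that differ by $\pm2^v$. So any $3\cdot2^v$ successive integers include one of them, which proves \eqref{pd}. Taking $d=1$ shows that no four successive bits are equal.

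Call a variable $x$ \emph{large} if $|\varphi(x)|\ge3$. For such $x$, let $s_x$ be the number of bits in $\varphi(x)$, and let $v_x\ge0$ be the least integer with $s_x+1\le3\cdot2^{v_x}$. Then
\begin{equation}\label{large} \text{the $x$-intervals are congruent modulo }3abc\,2^{v_x}. \end{equation}
To see this, let two of them start at distance $3D>0$. They meet all three tracks, so $abc\mid D$. By \eqref{pd}, $2^{v_x}$ divides $D/c$. Since $ab$ is odd, \eqref{large} follows.

For a variable $x$ and a plain letter $z$, let $\ell_{x,z}$ be the number of occurrences of $z$ in $\varphi(x)$. Put
\[ \omega(x,z)=\begin{cases}
\ell_{x,z}, & |\varphi(x)|=1,\\
\ell_{x,z}/2, & |\varphi(x)|=2,\\
\ell_{x,z}\,p_z/(abc\,2^{v_x}), & x\text{ large},
\end{cases}
\qquad \omega(x)=\sum_z\omega(x,z).\]
A subword of $w$ with $s$ bits has at most $c(s+1)$ letters from each of the first two tracks, and at most $(c-1)(s+1)$ plain letters from the third. By \eqref{ab}, every large $x$ therefore satisfies
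\begin{equation}\label{half}
\omega(x)\le\frac{(s_x+1)\,c\,(a+b+c-1)}{abc\,2^{v_x}}\le\frac{3(n-1)}{ab}<\frac12 .
\end{equation}
There are two cases.

\smallskip
(a) \emph{Some plain letter $z$ has $\sum_x\omega(x,z)<1$.} Then $\Phi_z$ has no variable with $|\varphi(x)|=1$, and at most one with $|\varphi(x)|=2$. Let $p',p''$ be the moduli of the two tracks not containing $z$. If $\Phi_z$ has a variable with $|\varphi(x)|=2$, let $p'$ belong to the track of the other letter of $\varphi(x)$. In $\Phi_z$ the intervals of this variable have length $1$ and are congruent modulo $N_x=p'\ge2$. By \eqref{large}, the intervals of a large variable in $\Phi_z$ are congruent modulo $N_x=p'p''2^{v_x}$. The numbers $N_x$ form a chain under divisibility, and
\[ \sum_x\ell_{x,z}/N_x\le\sum_x\omega(x,z)<1,\]
the sums being over the variables of $\Phi_z$. By Lemma 2, $\Phi_z$ is blocking.

\smallskip
(b) \emph{Every plain letter $z$ has $\sum_x\omega(x,z)\ge1$.} There are $n-1$ plain letters and at most $n$ variables, so
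\[ \sum_x\bigl(1-\omega(x)\bigr)\le1 .\]
All terms are nonnegative. Let $V$ be the set of variables whose images contain a bit. The term of $x\in V$ is $1$ if $|\varphi(x)|=1$, is $1/2$ if $|\varphi(x)|=2$, and exceeds $1/2$ if $x$ is large, by \eqref{half}. Hence either $|V|\le1$, or $V$ consists of two variables with images of length $2$.

If $V=\{x\}$ with $x$ large, then $x$ is the only variable of $\Phi_*$. Its intervals there have length $s_x<ab\,2^{v_x}$ and are congruent modulo $ab\,2^{v_x}$. So $\Phi_*$ is blocking by Lemma 2.

In all other cases the image of every fragment has at most three bits. This is clear if $V$ is empty. If $V=\{x\}$ with $|\varphi(x)|=1$, it holds because no four successive bits are equal. Finally, suppose that all images of variables of $V$ have length $2$. If a fragment covered three successive bits, two of them would be covered by the same variable. Two intervals of this variable would start at distance $3D$ with $D\in\{c,2c\}$. Its image has a letter from the first or second track, so $a\mid D$ or $b\mid D$. This is impossible, as $D\le6$.

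So the image of each fragment has at most $4c<b$ letters from the second track, and it contains the letter $z=f_1$ at most once. All fragments of $\Phi_z$ then have length $1$, and $\Phi_z$ is blocking. This proves Theorem 3. $\square$

\medskip
Two points are not settled here. We have not determined the bounded term in $M(n)$, which lies between $-9$ and $7$ for large $n$. Nor do we know whether $\mu(n)=n+1$ holds throughout $3\le n\le29$; for these $n$, Theorem 3 gives only $\mu(n)\le31$.

\bigskip
\begin{center}LIST OF CITED LITERATURE\end{center}

\noindent[1] ZIMIN A. I. Blocking sets of terms. // Mat. Sbornik. 1982. V. 119, no. 3. P. 363--375. English translation: Math. USSR-Sb. 1984. V. 47. P. 353--364.

\smallskip\noindent[2] BEAN D. R., EHRENFEUCHT A., McNULTY G. F. Avoidable patterns in strings of symbols. // Pacific J. Math. 1979. V. 85. P. 261--294.

\smallskip\noindent[3] BAKER K. A., McNULTY G. F., TAYLOR W. Growth problems for avoidable words. // Theoret. Comput. Sci. 1989. V. 69. P. 319--345.

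\smallskip\noindent[4] MELNICHUK I. Avoidable words. // arXiv:1801.07458. 2018.

\smallskip\noindent[5] McNULTY G. F. Some variations on a theme of Irina Mel'nichuk concerning the avoidability of patterns in strings of symbols. // Electron. J. Combin. 2018. V. 25, no. 2. Paper P2.22.

\smallskip\noindent[6] OCHEM P. Doubled patterns are 3-avoidable. // Electron. J. Combin. 2016. V. 23, no. 1. Paper P1.19.

\smallskip\noindent[7] CLARK R. J. Avoidable formulas in combinatorics on words. // Ph.D. thesis. University of California, Los Angeles, 2001.

\smallskip\noindent[8] OCHEM P. The avoidability indices of formulas. // arXiv:2612.26006. 2026.

\smallskip\noindent[9] CASSAIGNE J. Motifs \'evitables et r\'egularit\'es dans les mots. // Ph.D. thesis. Universit\'e Paris VI, 1994.

\end{document}
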